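\documentclass[twoside,12pt,leqno]{amsproc}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true,citecolor=purple,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\m}{\mathfrak{m}}
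\newcommand{\la}{\langle\!\langle}
\newcommand{\ra}{\rangle\!\rangle}

\begin{document}

\title[$p$-groups that are not $J$-groups]{The least nilpotency class of a $p$-group\\ that is not a $J$-group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group $G$ is a \emph{$J$-group} if some $k\in G$ and some $f\colon G\to G$ satisfy $f(xk)=xf(x)$ for all $x\in G$. Bernhardt, Boykett, Devillers, Flake and Glasby asked whether all finite nilpotent groups of odd order are $J$-groups. We show that the answer is no, and we determine the class at which the property first fails. Let $p$ be an odd prime. Every finite $p$-group of class less than $(p^2+2p-1)/2$ is a $J$-group, and for each $e\ge2$ there is a $2$-generator group of exponent $p^e$ and class $(p^2+2p-1)/2$ that is not. For metabelian $p$-groups the corresponding threshold is $p^2-p+1$. We also construct $p$-groups that are $J$-groups, but in which $k$ cannot be chosen to have maximal order.
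\end{abstract}

\maketitle

\section{Introduction}\label{S1}

The following property was isolated by Boykett and Wendt~\cite{BW} in their work on the Jacobson $2$-radical of near-rings of automata. Its present name, and most of its theory, are due to Bernhardt, Boykett, Devillers, Flake and Glasby~\cite{BBDFG}.

\begin{definition}
An element $k$ of a group $G$ is a \emph{witness} if there is a function $f\colon G\to G$ with $f(xk)=xf(x)$ for all $x\in G$. A group that has a witness is a \emph{$J$-group}.
\end{definition}

In a finite group the function can be dispensed with. For $t\ge0$ define the word
\[
  w_t(x,k)=xk^{t-1}\,xk^{t-2}\cdots xk\,x,
\]
where $w_0=1$. By \cite[Lemma~2.3]{BBDFG}, an element $k$ of finite order $n$ is a witness if and only if $w_n(x,k)=1$ for all $x\in G$. Finite $J$-groups have odd order \cite[Corollary~2.5]{BBDFG}, and for finite abelian groups the converse holds~\cite{BW}. This suggested the following problem.

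\begin{question}[{\cite[Question~1.2]{BBDFG}}]\label{Q}
Must a finite nilpotent group of odd order be a $J$-group?
\end{question}

The question reduces to $p$-groups with $p$ odd, and the evidence pointed to a positive answer. It is proved in~\cite[Section~4]{BBDFG} that such a group of class $c$ is a $J$-group if $c\le(p^2-1)/2$, if $c\le6$ (by a computer calculation), or if it is powerful or power-closed. The same paper reports that Newman checked all groups of order dividing $3^{10}$. Dahmen~\cite{Dahmen}, who refers to the positive answer as a conjecture, proved an analogue for connected nilpotent Lie groups. We know of no further progress on Question~\ref{Q}.

We answer Question~\ref{Q} negatively for every odd prime $p$, and prove three more precise results. The first (Theorems~\ref{T:pos} and~\ref{T:neg}) is that \emph{the least class of a finite $p$-group that is not a $J$-group is exactly}
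\[
  \frac{p^2+2p-1}{2}.
\]
For $p=3,5,7$ this number is $7,17,31$. Counterexamples of this class exist with two generators and any prescribed exponent $p^e\ge p^2$, whereas cyclic $p$-groups and $p$-groups of exponent $p$ are always $J$-groups. The second (Theorems~\ref{T:metpos} and~\ref{T:metneg}) is that among metabelian $p$-groups the least class of a counterexample is exactly $p^2-p+1$. Here the examples are explicit groups of $2\times2$ matrices. The third concerns \cite[Question~3.4]{BBDFG}, which asks whether some element of maximal order in a nilpotent group is always a witness. This fails even for $p$-groups that are known to have a witness (Theorem~\ref{T:nobig}). None of the proofs uses a computer.

Section~\ref{S2} reduces the problem to the study of one element of the free group of rank~$2$. Metabelian groups are treated in Section~\ref{S3}, the general bound is proved in Section~\ref{S4}, and Section~\ref{S5} contains the third result.

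Several ingredients come from earlier work. From~\cite{BBDFG} we take the notion of \emph{load}, the use of the $p$-parts of binomial coefficients, and the idea of choosing $k$ of maximal order as low as possible in the lower central series. A group of order $3^9$ in which this choice can fail is given in \cite[Remark~4.12]{BBDFG}, although that group has other witnesses. Lemma~\ref{L:Taylor} replaces the collection formula \cite[Lemma~4.3]{BBDFG} by an expansion in the style of Hall~\cite{Hall} and Lazard~\cite{Lazard}. Lemma~\ref{L:elim} is a known form of Lazard elimination, see Ershov and Jaikin-Zapirain \cite[\S3.1]{EJ}.

\section{The witness word}\label{S2}

Throughout, $p$ is an odd prime, $p$-groups are finite, and
\[
  r=\frac{p-1}2,\qquad q=\frac{p+1}2,\qquad m=pq+r=\frac{p^2+2p-1}{2}.
\]
Note that $m<p^2$. In a group we write $a^b=b^{-1}ab$ and $[a,b]=a^{-1}a^b$. Commutators are left-normed, and $[a,{}_jb]=[a,b,\dots,b]$ with $j$ copies of $b$. The subgroup generated by the $t$-th powers in $H$ is $H^t$. As in~\cite{BBDFG}, an element of $G$ of order $\exp(G)$ is \emph{big}, $\B(G)$ is the set of big elements, and $\W(G)$ is the set of witnesses. We often use the following case of Kummer's theorem \cite[Lemma~4.5]{BBDFG}: if $n$ is a power of $p$ and $1\le i\le n$, then the $p$-part of $\binom ni$ is $n$ divided by the $p$-part of~$i$.

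Let $F$ be the free group on $x$ and $k$, and write $w_t=w_t(x,k)\in F$. Moving every $k$ to the left gives
\begin{equation}\label{E:conj}
  w_t=k^{\binom t2}\,x^{k^{\binom t2}}x^{k^{\binom{t-1}2}}\cdots x^{k^{\binom 12}}.
\end{equation}

\begin{lemma}\label{L:ab}
If $k$ is a witness for a $p$-group $G$, then $\exp(G/G')$ divides $|k|$.
\end{lemma}

\begin{proof}
Let $n=|k|$. As $n$ is odd, $1=w_n(x,k)\equiv x^nk^{\binom n2}=x^n\pmod{G'}$ for all $x\in G$.
\end{proof}

The Magnus map $x\mapsto1+X$, $k\mapsto1+Y$ embeds $F$ in the units of the ring $\ZZ\la X,Y\ra$ of non-commutative power series, and also in the units of $\FF_p\la X,Y\ra$. The \emph{order} of a non-zero series is the least degree of a monomial occurring in it, and its \emph{leading form} is its homogeneous part of that degree. We use two classical facts of Magnus and Witt, see \cite[Chapter~II, \S\S3, 5]{Bourbaki}.
\begin{enumerate}[(M1)]
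\item An element $g\in F$ lies in $\gamma_j(F)$ if and only if $g-1\in\ZZ\la X,Y\ra$ has order at least~$j$.
\item If $g\in\gamma_j(F)$ and the part of $g-1$ of degree $j$ vanishes modulo $p$, then $g\in\gamma_j(F)^p\gamma_{j+1}(F)$.
\end{enumerate}

Define $g_1,g_2,\ldots\in F$ recursively by the equations
\begin{equation}\label{E:Taylor}
  w_t=g_1^{\binom t1}g_2^{\binom t2}\cdots g_t^{\binom tt}\qquad(t\ge1).
\end{equation}
Thus $g_1=x$ and $g_2=k^x$.

\begin{lemma}\label{L:Taylor}
If $i\ge3$, then $g_i\in\gamma_{\lceil(i+1)/2\rceil}(F)$.
\end{lemma}

\begin{proof}
The \emph{load} of a monomial is its degree in $X$ plus twice its degree in $Y$. Consider sequences $(a_t)_{t\ge0}$ in $\ZZ\la X,Y\ra$, with constant terms $1$, such that the coefficient in $a_t$ of each monomial of load $\lambda$ is a polynomial in $t$ of degree at most $\lambda$. They form a group $\mathcal P$ under termwise multiplication. The non-zero terms of $xk^t-1$ have the form $\binom tbX^aY^b$ with $b\le a+2b-1$. Since $w_{t+1}-w_t=(xk^t-1)w_t$, induction on the load shows that $(w_t)\in\mathcal P$.

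We show by induction on $i\ge1$ that every monomial in $g_i-1$ has load at least $i$. For $j<i$ the inductive hypothesis and the binomial theorem give $\bigl(g_j^{\binom tj}\bigr)_{t\ge0}\in\mathcal P$. Hence $\mathcal P$ contains the sequence
\[
  h_t=\Bigl(g_1^{\binom t1}\cdots g_{i-1}^{\binom t{i-1}}\Bigr)^{-1}w_t .
\]
We have $h_0=\dots=h_{i-1}=1$ and $h_i=g_i$. The coefficient in $h_t-1$ of a monomial of load less than $i$ is a polynomial of degree less than $i$ with $i$ roots, so it is zero. This completes the induction.

Putting $x=1$ turns $w_t$ into $k^{\binom t2}$, so it turns $g_i$ into $1$ for $i\ge3$. Thus every monomial in $g_i-1$ involves $X$, and therefore has degree at least $(i+1)/2$. Now apply~(M1).
\end{proof}

For groups of class less than $p^2$, everything depends on the single element
\[
  z=g_{p^2}\in\gamma_{(p^2+1)/2}(F).
\]

\begin{proposition}\label{P:z}
We have $w_{p^2}\equiv z \pmod{F^{p^2}(F')^p}$. If $n=p^e$ with $e\ge2$, then
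\[
  w_n\equiv z^{\binom n{p^2}}\pmod{F^n(F')^{n/p}\gamma_{p^2}(F)}.
\]
\end{proposition}

\begin{proof}
Take $t=n$ in~\eqref{E:Taylor}. The first two exponents are multiples of $n$. If $i\ge3$ and $p^2\nmid i$, then $g_i\in F'$ and $n/p$ divides $\binom ni$. This proves the first statement. For the second, note that $g_i\in\gamma_{p^2}(F)$ when $i\ge2p^2$.
\end{proof}

For a non-trivial $p$-group $G$, let $d=d(G)$ be the largest integer for which $\gamma_d(G)$ has the same exponent as $G$.

\begin{lemma}\label{L:red}
Let $G\ne1$ be a $p$-group of class $c$ and exponent $n$, and suppose that $c-d+1<p^2$. Let $k\in\B(\gamma_d(G))$, $x\in G$ and $H=\langle x,k\rangle$. Then $H$ has class at most $c-d+1$. If the image of $z$ in $H$ is the $p$-th power of an element of $H'$, then $w_n(x,k)=1$.
\end{lemma}

\begin{proof}
For $j\ge2$ we have $\gamma_j(H)\le\gamma_{d+j-1}(G)$. This bounds the class, and shows that $\exp(H')$ divides $n/p$. If $n=p$, then $H$ is abelian and $w_n(x,k)=x^nk^{\binom n2}=1$. If $n\ge p^2$ and $z$ maps to $h^p$ with $h\in H'$, then $w_n(x,k)=h^{p\binom n{p^2}}$ by Proposition~\ref{P:z}. This exponent is a multiple of $n/p$.
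\end{proof}

The next lemma allows us to construct examples of every exponent.

\begin{lemma}\label{L:power}
Let $n=p^e$ with $e\ge2$. There are integers $\lambda_1,\dots,\lambda_{p-1}$ with $p\nmid\lambda_1$ such that the following holds. If $\A$ is a ring with $p^{e-1}\A=0$, and $A\in\A$ satisfies $A^{p^2}=0$, then
\[
  (1+A)^n=1\qquad\text{and}\qquad(1+A)^{n/p}=1+p^{e-2}\sum_{j=1}^{p-1}\lambda_jA^{pj}.
\]
\end{lemma}

\begin{proof}
Expand both powers by the binomial theorem, and apply Kummer's theorem to $\binom ni$ and $\binom{n/p}i$ for $1\le i<p^2$.
\end{proof}

\section{Metabelian $J$-groups}\label{S3}

In this section $\ell=p^2-p$. Over a commutative ring, $(\alpha,\beta)$ denotes the matrix $\bigl(\begin{smallmatrix}\alpha&\beta\\0&1\end{smallmatrix}\bigr)$, where $\alpha$ is a unit. Thus
\begin{equation}\label{E:aff}
  (\alpha,\beta)(\alpha',\beta')=(\alpha\alpha',\beta+\alpha\beta')\quad\text{and}\quad
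  [(1,\beta),(\alpha',\beta')]=(1,(\alpha'^{-1}-1)\beta).
\end{equation}

\begin{proposition}\label{P:met}
We have $z\equiv[x,{}_\ell k]^{-1}$ modulo $N=(F')^pF''\gamma_{\ell+2}(F)$.
\end{proposition}

\begin{proof}
Let $\m$ be the maximal ideal of the commutative power series ring $\FF_p[[S,T]]$, and put $\xi=1+S$ and $\kappa=1+T$. Represent $F$ by $x\mapsto(\xi,1)$ and $k\mapsto(\kappa,0)$, and let $\partial g$ be the second coordinate of the image of $g$. On $F'$ the map $\partial$ is a homomorphism to the additive group. For $c_{ij}=[x,k,{}_ix,{}_jk]$ we find that
\[
  \partial c_{ij}=\xi^{-1}(\xi^{-1}-1)^i(\kappa^{-1}-1)^{j+1},
\]
which has leading form $(-1)^{i+j+1}S^iT^{j+1}$. The elements $c_{ij}$ with $i+j<\ell$ generate the elementary abelian group $F'/N$. Their images under $\partial$ are linearly independent modulo $\m^{\ell+1}$, and $\partial N\subseteq\m^{\ell+1}$. Hence $\partial$ embeds $F'/N$ in $\FF_p[[S,T]]/\m^{\ell+1}$. Since $[x,{}_\ell k]=c_{0,\ell-1}$ maps to $T^\ell$, it remains to show that $\partial z\equiv-T^\ell$.

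Work modulo $\m^{\ell+1}$. If $\alpha\in1+\m$, then $(\alpha,\beta)^{p^2}=(\alpha^{p^2},(\alpha-1)^{p^2-1}\beta)$ is trivial. So $z$ and $w_{p^2}$ have the same image, by Proposition~\ref{P:z}, and
\[
  \partial z\equiv\partial w_{p^2}\equiv\sum_{i=0}^{p^2-1}\xi^i\kappa^{-\binom{i+1}2}.
\]
Write $i=a+pb$ with $0\le a,b<p$. Then $\binom{i+1}2\equiv\binom{a+1}2+pb(a+q)\pmod{p^2}$. Using the identity $\sum_{b=0}^{p-1}y^{pb}=(y-1)^\ell$ in $\FF_p[y]$, we obtain
\[
  \partial z\equiv\sum_{a=0}^{p-1}\xi^a\kappa^{-\binom{a+1}2}(\xi\kappa^{-a-q}-1)^\ell
  \equiv\Bigl(\sum_{a\in\FF_p}(S+aT)^{p-1}\Bigr)^p=-T^\ell.\qedhere
\]
\end{proof}

For $p=3$ this agrees with the machine computation in \cite[Remark~4.12]{BBDFG}, where the only factor outside $F''$ is a power of $[k,x,k,k,k,k,k]$.

\begin{theorem}\label{T:metpos}
Let $G\ne1$ be a metabelian $p$-group of class at most $p^2-p$. Then $\B(\gamma_d(G))\subseteq\W(G)$, so $G$ is a $J$-group.
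\end{theorem}

\begin{proof}
Proposition~\ref{P:met} gives $z\in(F')^pF''\gamma_{\ell+1}(F)$. For $H$ as in Lemma~\ref{L:red}, the group $H'$ is abelian, so the image of $z$ is the $p$-th power of an element of $H'$.
\end{proof}

\begin{theorem}\label{T:metneg}
For each $e\ge2$ there is a $2$-generator metabelian $p$-group $G$ of exponent $p^e$ and class $p^2-p+1$ that is not a $J$-group. For $e=2$ we may take $|G|\le p^{2p^2-2p+3}$.
\end{theorem}

\begin{proof}
Put $n=p^e$. Let $W=(\ZZ/p^{e-1}\ZZ)[\omega]$ be obtained by adjoining a root $\omega$ of a monic quadratic that is irreducible modulo $p$. Then $\OO=W[T]/(T^{\ell+1})$ is a local ring with maximal ideal $(p,T)$ and residue field $\FF_{p^2}$. Define
\[
  G=\langle a,b\rangle,\qquad a=(1+T,\,0),\qquad b=(1+\omega T,\,1).
\]
Every $(\alpha,\beta)\in G$ has $\alpha\equiv1\pmod T$, and $[a,b]=(1,(1+T)^{-1}(1+\omega T)^{-1}T)$. By~\eqref{E:aff}, the elements of $\gamma_j(G)$ for $j\ge2$ have the form $(1,\beta)$ with $\beta\in T^{j-1}\OO$. So $G'$ is abelian of exponent $n/p$, and $G$ has class at most $\ell+1$.

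For $g=(\alpha,\beta)\in G$ and $j\ge1$ we have
\[
  (g-1)^j=\begin{pmatrix}(\alpha-1)^j&(\alpha-1)^{j-1}\beta\\0&0\end{pmatrix}.
\]
This vanishes for $j=p^2$, so $g^n=1$ by Lemma~\ref{L:power}. The same lemma shows that $1+T$ has order $n$. Since $(\alpha,\beta)\mapsto\alpha$ factors through $G/G'$, both $G$ and $G/G'$ have exponent~$n$. If $g\in\Phi(G)=G^pG'$, then $\alpha-1\in(p,T^p)$ and $\beta\in(p,T)$. Hence $(g-1)^p\equiv0\pmod p$, and $g^{n/p}=1$ by Lemma~\ref{L:power}.

Let $k=(\kappa,\beta')$ be any element of $G\setminus\Phi(G)$. Then $k\equiv a^ib^j\pmod{\Phi(G)}$, where $p$ does not divide both $i$ and $j$. So $\kappa\equiv1+(i+j\omega)T\pmod{(p,T^2)}$, and $\kappa-1$ is a unit multiple of $T$. Choose $x$ with $G=\langle x,k\rangle$. The normal closure of $[x,k]$ contains $[a,b]$, so the second coordinate of $[x,k]$ is also a unit multiple of $T$. By~\eqref{E:aff}, the second coordinate of $[x,{}_\ell k]$ is a unit multiple of $T^\ell$. Thus $[x,{}_\ell k]$ has order $n/p$, and $G$ has class exactly $\ell+1<p^2$. Propositions~\ref{P:z} and~\ref{P:met} now give
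\[
  w_n(x,k)=[x,{}_\ell k]^{-\binom n{p^2}}\ne1,
\]
because the $p$-part of $\binom n{p^2}$ is $n/p^2$. A witness would have order $n$ by Lemma~\ref{L:ab}, and so would lie outside $\Phi(G)$. Therefore $G$ has no witness.

Finally, let $e=2$. Then $|G/G'|\le p^4$, and $G'$ embeds in $\FF_pT+T^2\OO$, which has order $p^{2\ell-1}$.
\end{proof}

\section{The exact bound on the nilpotency class}\label{S4}

In this section we regard $F$ as a group of units of $\M=\FF_p\la X,Y\ra$. Let $\M_j$ be the ideal of series of order at least $j$. Recall that $g^p-1=(g-1)^p$ in $\M$. When applied to capital letters or to elements of an auxiliary algebra, brackets denote the ring commutator $[A,B]=AB-BA$. Put
\[
  X_i=[X,{}_iY],\qquad Z=Y^p,\qquad u=w_p .
\]
Then $X_0=X$ and $X_{i+p}=[X_i,Z]$.

\subsection{Comparing $w_{p^2}$ with $w_p^{\,p}$}
We show that these two elements first differ in degree~$m$. The following lemma is applied twice.

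\begin{lemma}\label{L:sum}
For $1\le a\le s$, let $P_a(t)$ be an integer-valued polynomial of degree at most $d_a$, in which $t^{d_a}$ has coefficient $c_a$. Put $\delta_a=\sum_{b=a}^s(d_b+1)$. Let $C$ be the sum of $P_1(t_1)\cdots P_s(t_s)$ over all $t_1>\dots>t_s$ in a fixed set of $p$ consecutive integers.
\begin{enumerate}[{\rm (a)}]
\item If $\delta_1<p$, then $C\equiv0\pmod p$.
\item If $\delta_1=p$, then $C\equiv-c_1\cdots c_s/(\delta_2\cdots\delta_s)\pmod p$.
\end{enumerate}
\end{lemma}

\begin{proof}
After a translation the set is $\{0,\dots,p-1\}$. Let $C(t)$ be the corresponding sum over $\{0,\dots,t-1\}$. Summing over $t_s,\dots,t_1$ in turn shows that $C(t)$ is an integer-valued polynomial of degree at most $\delta_1$, with $C(0)=0$, in which $t^{\delta_1}$ has coefficient $c_1\cdots c_s/(\delta_1\cdots\delta_s)$. So $C(t)$ is an integer combination of $\binom t1,\dots,\binom t{\delta_1}$. This gives~(a). In case~(b), $C(p)$ is congruent to the coefficient of $\binom tp$, which is $(p-1)!\,c_1\cdots c_s/(\delta_2\cdots\delta_s)$. Now use Wilson's theorem.
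\end{proof}

Cut $w_{p^2}$ into $p$ blocks:
\begin{equation}\label{E:blocks}
  w_{p^2}=A_{p-1}\cdots A_1A_0,\qquad\text{where } A_j=xk^{pj+p-1}\cdots xk^{pj+1}\,xk^{pj}.
\end{equation}

\begin{lemma}\label{L:block}
There are $B_0,B_1,\ldots\in\M$, with $B_0=u-1$, such that
\[
  A_j\equiv1+\sum_{l\ge0}\binom jlB_l\pmod{\M_{p^2}}\qquad(0\le j<p),
\]
and the following hold.
\begin{enumerate}[{\rm (a)}]
\item The order of $B_l$ is at least $(l+1)q+l(r-\frac12)$. In particular $B_0\in\M_q$ and $B_1\in\M_{p+q}$.
\item The part of $B_0$ of degree $q$ is $\lambda X_r$, where $0\ne\lambda\in\FF_p$.
\item For some $\mu\in\FF_p$, the part of $B_1$ of degree $p+q$ is
\[
  D=\mu[X_r,Z]+\sum_{i+i'=r-1}\frac{[X_i,[X_{i'},Z]]}{2^{r-1}\,i!\,i'!\,(2i+1)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
As in~\eqref{E:conj},
\[
  A_j=k^{p^2j}\,k^{pr}\prod_{t=p}^{1}x^{k^{\binom t2+pjt}},
\]
where $t$ decreases from left to right. Note that $k^{p^2j}\in1+\M_{p^2}$ and $k^{pr}\in1+\M_p$. Define a linear map $\Delta$ on $\M$ by $\Delta(A)=k^{-1}Ak-A$. Then $X_i'=\Delta^i(X)$ has leading form $X_i$, of degree $i+1$. Since $(1+\Delta)^p=1+\Delta^p$, we have
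\[
  x^{k^{\binom t2+pjt}}=1+\sum_{i,l\ge0}\binom{\binom t2}i\binom{jt}lX'_{i+pl}.
\]
So the product over $t$ equals $1+\sum C(j)\,X'_{i_1+pl_1}\cdots X'_{i_s+pl_s}$. The sum runs over all $s\ge1$ and all sequences $(i_1,l_1),\dots,(i_s,l_s)$, and
\[
  C(j)=\sum_{p\ge t_1>\dots>t_s\ge1}\ \prod_{a=1}^s\binom{\binom{t_a}2}{i_a}\binom{jt_a}{l_a}.
\]
Put $I=\sum i_a$ and $L=\sum l_a$. By Lemma~\ref{L:sum}(a), we may discard all terms with $s+2I+L<p$. Each remaining term has order at least
\begin{equation}\label{E:order}
  s+I+pL\ge\frac{s+2I+1}2+pL\ge\frac{p+1-L}2+pL=(L+1)q+L(r-\tfrac12).
\end{equation}
Its coefficient $C(j)$ is an integer-valued polynomial in $j$ of degree at most $L$, so it is an integer combination of the $\binom jl$ with $l\le L$. Collecting the coefficients of $\binom jl$, and multiplying on the left by $k^{pr}$, defines $1+B_0$ and $B_l$ for $l\ge1$. Taking $j=0$ gives $B_0=u-1$. As the bound~\eqref{E:order} increases with $L$, part~(a) follows. The factor $k^{pr}$ does not affect the homogeneous parts in (b) and~(c).

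(b)~A term of order $q$ has $L=0$, $s+I=q$ and $s+2I\ge p$. Hence $(s,I)=(1,r)$. By Lemma~\ref{L:sum}(b), its coefficient is $\lambda=-1/(2^rr!)$.

(c)~Terms with $L\ge2$ have order greater than $p+q$. So the relevant terms have $L=1$, $s+I=q$ and $s+2I\ge p-1$, and for these $C(j)=jC(1)$. Either $(s,I)=(1,r)$ or $(s,I)=(2,r-1)$. The first case contributes a multiple of $X_{r+p}=[X_r,Z]$. In the second case write $(i_1,i_2)=(i,i')$ and $c=1/(2^{r-1}i!\,i'!)$. By Lemma~\ref{L:sum}(b), the coefficient of $X_{i+p}X_{i'}$ is $-c/(2i'+1)$, and that of $X_iX_{i'+p}$ is $-c/(2i'+2)$. The latter equals $c/(2i+1)$, because $(2i+1)+(2i'+2)=p$. Interchanging $i$ and $i'$ in the terms of the first kind, we obtain $\sum c\,[X_i,X_{i'+p}]/(2i+1)$, as required.
\end{proof}

\begin{proposition}\label{P:key}
We have $w_{p^2}\equiv u^p\pmod{\M_m}$. If $p\ge5$, then
\[
  w_{p^2}\equiv u^p+\Omega\pmod{\M_{m+1}},\qquad\text{where }\ \Omega=\lambda^{p-2}\sum_{b=0}^{p-2}(b+1)X_r^{p-2-b}DX_r^b .
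\]
\end{proposition}

\begin{proof}
Since $m+1\le p^2$, we may work modulo $\M_{p^2}$. Substitute Lemma~\ref{L:block} into~\eqref{E:blocks} and expand. The coefficient of $B_{l_1}\cdots B_{l_s}$ is
\[
  \sum_{p>j_1>\dots>j_s\ge0}\binom{j_1}{l_1}\cdots\binom{j_s}{l_s}.
\]
Put $L=\sum l_a$. The terms with $L=0$, together with the constant term, add up to $(1+B_0)^p=u^p$. Let $L\ge1$. By Lemma~\ref{L:sum}(a) we may assume that $s+L\ge p$. By Lemma~\ref{L:block}(a) the order of $B_{l_1}\cdots B_{l_s}$ is then at least
\[
  (s+L)q+L(r-\tfrac12)\ge pq+r-\tfrac12=m-\tfrac12 .
\]
This proves the first statement.

If $p\ge5$, then $2r-1>r$, so the left-hand side exceeds $m$ unless $L=1$ and $s=p-1$. This leaves the products $B_0^{p-2-b}B_1B_0^b$. For such a product, the numbers $\delta_2,\dots,\delta_s$ of Lemma~\ref{L:sum} are $1,\dots,p-1$ with $b+1$ omitted. Its coefficient is therefore $-(b+1)/(p-1)!=b+1$ in $\FF_p$. Now apply Lemma~\ref{L:block}(b),(c), noting that $(p-2)q+(p+q)=m$.
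\end{proof}

\subsection{Class less than $m$}

\begin{theorem}\label{T:pos}
Let $G\ne1$ be a $p$-group of class $c$. If $c-d(G)+1<(p^2+2p-1)/2$, then $\B(\gamma_d(G))\subseteq\W(G)$. In particular, every $p$-group of class less than $(p^2+2p-1)/2$ is a $J$-group with a big witness.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:red}, it suffices to find $h\in F'$ with $z\equiv h^p\pmod{\gamma_m(F)}$.

We first show that $z\in1+\M_m$. Take $t=p^2$ in~\eqref{E:Taylor}. If $p\nmid i$, then the $i$th factor is a $p^2$-th power, so it lies in $1+\M_{p^2}$. If $p\mid i$ and $2p\le i<p^2$, then the $i$th factor is the $p$-th power of an element of $\gamma_{p+1}(F)$, so it too lies in $1+\M_{p^2}$. As $\binom{p^2}p\equiv p\pmod{p^2}$, we conclude that
\[
  w_{p^2}\equiv g_p^p\,z\pmod{\M_m}.
\]
Next take $t=p$ in~\eqref{E:Taylor}. All factors but the last are $p$-th powers, so $u\equiv g_p\pmod{\M_p}$. Both $u-1$ and $g_p-1$ lie in $\M_q$. Hence $u^p-g_p^p=(u-1)^p-(g_p-1)^p$ has order at least $(p-1)q+p=m$. Proposition~\ref{P:key} now gives $g_p^p\equiv g_p^p\,z\pmod{\M_m}$, so $z\in1+\M_m$.

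Suppose that $g\in\gamma_j(F)\cap(1+\M_m)$, where $(p^2+1)/2\le j<m$. By~(M2) we can write $g=h^pg'$ with $h\in\gamma_j(F)$ and $g'\in\gamma_{j+1}(F)$. Since $pj\ge m$, we have $h^p\in1+\M_m$, and so $g'\in1+\M_m$. Starting with $g=z$ and repeating this step, we see that modulo $\gamma_m(F)$ the element $z$ is a product of $p$-th powers of elements of $\gamma_{(p^2+1)/2}(F)$. This subgroup is abelian modulo $\gamma_m(F)$, so the product is a single $p$-th power.
\end{proof}

For $p=3$ the hypothesis reads $d\ge c-5$, so we recover \cite[Theorem~4.10]{BBDFG} without the table on which its proof rests. For $p\ge5$ the range of classes in \cite[Theorem~4.6(b)]{BBDFG} is extended by $p-1$. Since finite $J$-groups are closed under direct products \cite[Lemma~2.12]{BBDFG}, we also have the following.

\begin{corollary}
A finite nilpotent group of odd order is a $J$-group if, for each prime $p$ dividing its order, its Sylow $p$-subgroup has class less than $(p^2+2p-1)/2$.
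\end{corollary}

\subsection{Class equal to $m$}
Let $R=F^pF'$. We need to show that the term $\Omega$ survives when $R$ is forced to have exponent $p$. For this we choose a free basis of $R$ that is compatible with leading forms. By the leading form of $1\ne g\in F$ we mean that of $g-1$.

\begin{lemma}\label{L:elim}
Let $E\le F$ be free on $y_0,\dots,y_h$, and suppose that the leading forms $Y_0,\dots,Y_h$ of these elements freely generate a subalgebra of $\M$. Let $E_0$ be the kernel of the homomorphism $E\to\ZZ/p\ZZ$ with $y_0\mapsto1$ and $y_i\mapsto0$ for $i\ge1$. Then $E_0$ is free on
\[
  y_0^p\quad\text{and}\quad[y_i,{}_jy_0]\qquad(1\le i\le h,\ 0\le j<p).
\]
The leading forms of these elements are $Y_0^p$ and $[Y_i,{}_jY_0]$, and they freely generate a subalgebra of $\M$.
\end{lemma}

\begin{proof}
By Schreier's theorem, $E_0$ is free on $y_0^p$ and the conjugates $y_{ij}=y_0^{-j}y_iy_0^j$. By induction on $j$, the element $[y_i,{}_jy_0]$ is a word in $y_{i0},\dots,y_{i,j-1}$ followed by $y_{ij}$. So the displayed elements also form a free basis. The leading form of a group commutator is the ring commutator of the leading forms whenever the latter is non-zero, which gives the stated leading forms.

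Order the words of a given length in $Y_0,\dots,Y_h$ lexicographically, with $Y_0$ the least letter. The greatest word in $[Y_i,{}_jY_0]$ is $Y_iY_0^j$. A word can be factorised in at most one way into the words $Y_0^p$ and $Y_iY_0^j$ with $i\ge1$ and $j<p$. So distinct products of the new leading forms have distinct greatest words, and are linearly independent.
\end{proof}

Let $\J$ be the non-unital subalgebra of $\M$ generated by $\{y^p-1\mid y\in R\}$. Then $R^p\subseteq1+\J$.

\begin{proposition}\label{P:survive}
If $p\ge5$, then $z-1\notin\J+\M_{m+1}$.
\end{proposition}

\begin{proof}
By Proposition~\ref{P:z} we have $z\equiv w_{p^2}\pmod{R^p}$. As $\J+\M_{m+1}$ is closed under multiplication, it suffices to prove that it does not contain $w_{p^2}-1$. We construct a homomorphism that separates them.

Apply Lemma~\ref{L:elim} to $F$ with $y_0=k$, and then to the resulting subgroup with $y_0=x$. We obtain a free basis $y_1,\dots,y_h$ of $R$ whose leading forms $V_1,\dots,V_h$ are
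\begin{equation}\label{E:basis}
  X^p,\qquad[Z,{}_aX],\qquad[X_i,{}_aX]\qquad(0\le a<p,\ 1\le i<p).
\end{equation}
They freely generate a subalgebra $\V$ of $\M$. Let $\N=\FF_p\la T_1,\dots,T_h\ra$, give $T_i$ the weight $\deg V_i$, and map $\N$ continuously to $\M$ by $T_i\mapsto y_i-1$. Suppose that $0\ne E\in\N$, and that its non-zero part of least weight is $E_j$, of weight $j$. Then the image of $E$ has order $j$ and leading form $E_j(V_1,\dots,V_h)$, because the $V_i$ are free generators. We may therefore regard $\N$ as a subalgebra of $\M$. It contains $R$ and $\J$, and $\N\cap\M_j$ consists of the series all of whose monomials in the $T_i$ have weight at least $j$.

Let $\sigma\in\FF_p\langle\alpha,\eta,\zeta\rangle$ be the sum of all monomials of degrees $p-2$, $1$, $1$ in $\alpha,\eta,\zeta$. Let $\Ss$ be the quotient of this free algebra by the ideal generated by $\sigma$ and by all monomials with more than $p-2$ letters $\alpha$, or more than one $\eta$, or more than one $\zeta$. In multidegree $(p-2,1,1)$ the only relation is $\sigma=0$. If $A\in\Ss$ has constant term zero, then $A^p$ depends only on the linear part of $A$ and is a multiple of $\sigma$. So $A^p=0$.

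Since $r\ge2$, the elements $X_r$, $[X_{r-1},X]$ and $Z$ are distinct members of the list~\eqref{E:basis}. Define $\psi\colon\V\to\Ss$ by
\[
  X_r\mapsto\alpha,\qquad[X_{r-1},X]\mapsto\eta,\qquad Z\mapsto\zeta,
\]
with all other $V_i$ mapping to $0$. Define $\varphi\colon\N\to\Ss$ by $\varphi(T_i)=\psi(V_i)$. The three chosen generators have weights $q$, $q$ and $p$. So a monomial not killed by $\varphi$ has weight at most $(p-2)q+q+p=m$, and $\varphi$ vanishes on $\N\cap\M_{m+1}$. Also $\varphi(y^p-1)=\varphi(y-1)^p=0$ for $y\in R$. Thus $\varphi$ vanishes on $\N\cap(\J+\M_{m+1})$.

Both $u$ and $w_{p^2}$ lie in $R$. By Proposition~\ref{P:key} and the description of leading forms in $\N$, we have $\Omega\in\V$ and
\[
  \varphi(w_{p^2}-1)=\varphi(w_{p^2}-u^p)=\psi(\Omega).
\]
It remains to show that $\psi(\Omega)\ne0$. Consider the sum in the formula for $D$. Each $[X_{i'},Z]$ lies in $\V$; for $i'=0$ it is the negative of the generator $[Z,X]$. If $1\le i\le r-1$, then $\psi(X_i)=0$, so $\psi$ kills $[X_i,[X_{i'},Z]]$. For $i=0$, the Jacobi identity gives
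\[
  [X,[X_{r-1},Z]]=[[X,X_{r-1}],Z]+[X_{r-1},[X,Z]],
\]
and $\psi$ maps this to $-[\eta,\zeta]$. So $\psi(D)$ is the sum of $\mu[\alpha,\zeta]$ and a non-zero multiple of $[\eta,\zeta]$. The first summand contributes to $\psi(\Omega)$ only monomials with $p-1$ letters $\alpha$, which are zero. Hence $\psi(\Omega)$ is a non-zero multiple of
\[
  \sum_{b=0}^{p-2}(b+1)\,\alpha^{p-2-b}(\eta\zeta-\zeta\eta)\,\alpha^b .
\]
Here $\alpha^{p-2}\eta\zeta$ has coefficient $1$ and $\alpha^{p-2}\zeta\eta$ has coefficient $-1$. So this expression is not a multiple of $\sigma$, and $\psi(\Omega)\ne0$.
\end{proof}

\begin{theorem}\label{T:neg}
For each $e\ge2$ there is a $2$-generator $p$-group of exponent $p^e$ and class $(p^2+2p-1)/2$ that is not a $J$-group.
\end{theorem}

\begin{proof}
If $p=3$, then $m=7=p^2-p+1$ and Theorem~\ref{T:metneg} applies. Let $p\ge5$ and $n=p^e$, and put
\[
  K=R^{n/p}\gamma_{m+1}(F),\qquad G=F/K.
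\]

We first prove that $w_n\notin K$. As $K$ contains $F^n(F')^{n/p}\gamma_{p^2}(F)$, Proposition~\ref{P:z} reduces this to showing that $z^{\binom n{p^2}}\notin K$. Let $\A$ be the quotient of $(\ZZ/p^{e-1}\ZZ)\langle X,Y\rangle$ by the monomials of degree greater than $m$. The Magnus map $\rho\colon F\to\A^\times$ kills $\gamma_{m+1}(F)$. Define an additive map $\pi\colon\M\to\A$ by reducing modulo $\M_{m+1}$, lifting to $\A$, and multiplying by $p^{e-2}$. It is well defined, and its kernel is $\M_{m+1}$.

The set $1+\pi(\J)$ is closed under multiplication. Indeed, $\pi$ is a ring homomorphism if $e=2$, and any two elements of $\pi(\M)$ have product zero if $e>2$. For $y\in R$, Lemma~\ref{L:power} gives
\[
  \rho(y)^{n/p}=1+\pi\Bigl(\sum_{j=1}^{p-1}\lambda_j(y^p-1)^j\Bigr).
\]
Therefore $\rho(K)\subseteq1+\pi(\J)$. On the other hand, $(\rho(z)-1)^2=0$ since $p^2+1>m$. Writing $\binom n{p^2}=vp^{e-2}$ with $p\nmid v$, we obtain
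\[
  \rho(z)^{\binom n{p^2}}=1+\pi(v(z-1)).
\]
By Proposition~\ref{P:survive} this is not in $1+\pi(\J)$. Hence $w_n\notin K$.

The group $G$ is finitely generated and nilpotent, and its exponent divides $n$, so it is a finite $p$-group. Moreover $G/G'\cong(\ZZ/n\ZZ)^2$, and $\Phi(G)=R/K$ has exponent dividing $n/p$. Suppose that $k'$ is a witness for $G$. By Lemma~\ref{L:ab} it has order $n$, so $k'\notin\Phi(G)$ and $G=\langle x',k'\rangle$ for some $x'$. As $K$ is fully invariant in $F$, there is an endomorphism of $G$ with $xK\mapsto x'$ and $kK\mapsto k'$. It is surjective, and hence injective. But it maps $w_nK\ne1$ to $w_n(x',k')=1$, a contradiction. So $G$ is not a $J$-group. Its class is at most $m$ by construction, and at least $m$ by Theorem~\ref{T:pos}.
\end{proof}

\begin{remark}
We have not determined the least \emph{order} $p^a$ of a $p$-group that is not a $J$-group. Theorems~\ref{T:pos} and~\ref{T:metneg} show that $(p+1)^2/2\le a\le2p^2-2p+3$. For $p=3$, Newman's computation reported in~\cite{BBDFG} narrows this to $11\le a\le15$.
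\end{remark}

\section{Examples of $J$-groups with no big witness}\label{S5}

A $J$-group can have witnesses that are not big \cite[Example~5.5]{BBDFG}. We show that in a $p$-group these may be the only ones.

\begin{theorem}\label{T:nobig}
There is a metabelian $p$-group of exponent $p^4$ that has a witness of order $p^3$, but no witness of order $p^4$.
\end{theorem}

\begin{proof}
Let $C=\langle k\rangle$ be cyclic of order $p^3$, and let $\theta(k)=\sum_{t=1}^{p^3}k^{\binom t2}\in\ZZ C$. We construct two groups and form their fibre product.

Let $\Lambda$ be the group ring of $C$ over $\ZZ/p^4\ZZ$, and let $N_1=\Lambda/\theta(k)\Lambda$. In $N_1\rtimes C$ we have $w_{p^3}(v,k)=1$ for all $v\in N_1$, by~\eqref{E:conj}. Replacing $x$ by $xk$ replaces $w_{p^3}(x,k)$ by a conjugate, so $k$ is a witness for $N_1\rtimes C$. We claim that $p^3N_1\ne0$. Otherwise $p^3=\theta(k)\eta$ for some $\eta\in\Lambda$. As $\theta(k)$ has augmentation $p^3$, the augmentation of $\eta$ is $1$ modulo $p$. So $\eta$ is a unit of the local ring $\Lambda$, and $\theta(k)\in p^3\Lambda$. This is false, since the coefficient of $1$ in $\theta(k)$ lies strictly between $0$ and $p^3$.

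Let $G_1$ be minimal among the subgroups of $N_1\rtimes C$ that contain $k$ and have exponent greater than $p^3$. Let $M_1$ be a maximal subgroup of $G_1$ containing $k$. Then $\exp(M_1)=p^3$ and $\exp(G_1)=p^4$, and $k$ is a witness for $G_1$.

Let $\zeta$ be a primitive complex $p^3$-th root of unity. Put $N_2=\ZZ[\zeta]/p^3\ZZ[\zeta]$ and $G_2=N_2\rtimes C$, where $k$ acts as multiplication by $\zeta$. Each sum $\sum_{j=0}^{p^3-1}\zeta^{ij}$ is $0$ or $p^3$, so $\exp(G_2)=p^3$. Let $M_2=N_2\langle k^p\rangle$. An element $y\in G_2\setminus M_2$ acts on $N_2$ as a primitive $p^3$-th root of unity $\varepsilon$. By~\eqref{E:conj}, we have $w_{p^4}(v,y)=p\,\theta(\varepsilon)v$ for $v\in N_2$. Now $\theta(\varepsilon)$ is a Gauss sum, and
\[
  \theta(\varepsilon)\overline{\theta(\varepsilon)}=\sum_{h=1}^{p^3}\varepsilon^{\binom h2}\sum_{t=1}^{p^3}\varepsilon^{th}=p^3 .
\]
So $p^2$ does not divide $\theta(\varepsilon)$ in $\ZZ[\zeta]$. Hence $w_{p^4}(v,y)$ is non-trivial for some $v\in N_2$.

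Choose homomorphisms $\chi_i\colon G_i\to\ZZ/p\ZZ$ with kernels $M_i$, and let
\[
  G=\{(y_1,y_2)\in G_1\times G_2\mid\chi_1(y_1)=\chi_2(y_2)\}.
\]
This group is metabelian of exponent $p^4$. The element $(k,1)\in G$ has order $p^3$, and it is a witness because $w_{p^3}(x_2,1)=x_2^{p^3}=1$ for all $x_2\in G_2$. If $(y_1,y_2)\in G$ has order $p^4$, then $y_1\notin M_1$, and so $y_2\notin M_2$. Since $G$ contains $1\times N_2$, the previous paragraph shows that $(y_1,y_2)$ is not a witness.
\end{proof}

\end{document}
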